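\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\eps{\varepsilon}

\begin{document}

\title[Multicoloured progressions of length 4]{A new lower bound for the multicoloured Szemer\'edi theorem: progressions of length 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be large. We construct at least $N\exp(-6(\log N)^{1/3})$ arithmetic progressions of length $4$ in $\{1,\dots,N\}$ such that a first, a second, a third and a fourth term of these progressions form a progression only when all four come from the same one. The best previous bound that we know of had the exponent $1/2$ of Behrend's construction. It follows that the removal lemma for 4-term progressions does not hold with a bound of Behrend type. The construction extends to any four pairwise independent linear forms in two variables.
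\end{abstract}

\maketitle

\section{Introduction}

Write $[N] := \{1,\dots,N\}$, and let $r_k(N)$ be the size of a largest subset of $[N]$ in which every $k$-term arithmetic progression is constant. Szemer\'edi's theorem, that $r_k(N) = o(N)$, has a stronger form in which each term of the progression is drawn from its own set. Call a family of $k$-term progressions $(a_0(i),\dots,a_{k-1}(i))$, $i \in I$, an \emph{induced matching} if
\[ a_0(i_0),\ a_1(i_1),\ \dots,\ a_{k-1}(i_{k-1}) \]
is a progression only when $i_0 = \dots = i_{k-1}$. Here and below, a progression may have common difference zero. Such families are also known as multicoloured progression-free sets. Let $m_k(N)$ be the size of a largest induced matching with all its terms in $[N]$. Families of constant progressions show that $m_k(N) \geq r_k(N)$.

The bound $m_k(N) = o(N)$ follows from the \emph{arithmetic removal lemma}, due to Green \cite{green} for $k = 3$, and to Kr\'al', Serra and Vena \cite{ksv} and Shapira \cite{shapira} in general. It says that for each $\eps > 0$ there is $\delta > 0$ with the following property. If $N$ is a sufficiently large prime and $A_0,\dots,A_{k-1} \subseteq \Z/N\Z$ admit at most $\delta N^2$ pairs $(x,d)$ with $x + jd \in A_j$ for all $j$, then one can destroy all such pairs by deleting at most $\eps N$ elements from each $A_j$. We write $\delta_k(\eps)$ for the supremum of the admissible $\delta$.

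The analogous problems for $k = 3$ in $\F_p^n$ are well understood: the growth rate of induced matchings is known \cite{bccgnsu,kss}, and it determines the exponent in the removal lemma \cite{fox-lovasz}. In the integers the order of magnitude of $m_k(N)$ is open. The lower bounds that we know of in the literature are those for $r_k(N)$.
\begin{enumerate}
\item Behrend \cite{behrend} proved in 1946 that $r_3(N) \gg N\exp(-C(\log N)^{1/2})$. Elsholtz, Hunter, Proske and Sauermann \cite{ehps} improved the constant $C$ in 2024.
\item Rankin \cite{rankin} proved in 1961 that $r_k(N) \gg_k N\exp(-C_k(\log N)^{1/\lceil \log_2 k\rceil})$; see also \cite{laba-lacey,obryant}. This improves on Behrend's exponent for every $k \geq 5$.
\item For $k = 4$ both constructions give the exponent $1/2$. The corresponding bound in the removal lemma is $\delta_4(\eps) \leq \exp(-c\log^2(1/\eps))$.
\end{enumerate}

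This leaves the question of whether Behrend's exponent is the correct one for $m_4(N)$ and for $\delta_4(\eps)$. We show that it is not.

\begin{theorem}\label{main}
For all sufficiently large $N$ we have
\[ m_4(N) \geq N \exp\big(-6(\log N)^{1/3}\big). \]
\end{theorem}

Two limitations should be stated at once. We have no matching upper bound, so the order of magnitude of $m_4(N)$ remains open. Also, our progressions are not constant, and the theorem gives no new bound for $r_4(N)$.

The consequence for the removal lemma is as follows.

\begin{corollary}\label{removal}
For all sufficiently small $\eps > 0$ we have
\[ \delta_4(\eps) \leq \exp\big(-\tfrac{1}{343}\log^3(1/\eps)\big). \]
In particular, there is no constant $C$ for which the removal lemma for 4-term progressions holds with $\delta = \eps^{C\log(1/\eps)}$.
\end{corollary}

\begin{proof}
We use the standard blow-up argument. Set $T := \lceil \exp(\frac{1}{343}\log^3(1/\eps)) \rceil$, so that $(\log T)^{1/3} \leq \frac17\log(1/\eps) + 1$. By Theorem \ref{main} there is an induced matching $(a_0(i),\dots,a_3(i))$, $i \in I$, in $[T]$ with
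\[ |I| \geq e^{-6}\eps^{6/7}T > 32\eps T. \]
Each map $i \mapsto a_j(i)$ is injective, since otherwise we could change a single index and still have a progression. In particular $|I| \leq T$.

Let $N \geq 4T$ be a prime, put $Z := \lfloor N/4T \rfloor \geq N/8T$, and define
\[ A_j := \{ a_j(i) + 2Tz : i \in I,\ z \in \{0,\dots,Z-1\} \}, \qquad j = 0,1,2,3. \]
Suppose that the elements $a_j(i_j) + 2Tz_j \in A_j$ form a progression modulo $N$. They lie between $1$ and $N/2$, so they form a progression in $\Z$. The second differences of the sequence $a_j(i_j)$ are then multiples of $2T$ of absolute value less than $2T$, and so they vanish. Hence the $i_j$ are all equal and the $z_j$ form a progression. There are therefore at most $|I|Z^2 \leq N^2/T$ progressions modulo $N$ in $A_0 \times \dots \times A_3$.

On the other hand, the progressions $(a_j(i) + 2Tz)_{j=0}^3$ number $|I|Z > 4\eps N$, and no two of them agree in any position. Deleting at most $\eps N$ elements from each $A_j$ leaves one of them intact. Thus $\delta_4(\eps) \leq 1/T$.
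\end{proof}

The forms $x$, $x+d$, $x+2d$, $x+3d$ can be replaced by any four binary linear forms, no two of which are proportional.

\begin{theorem}\label{forms}
Let $L_0,\dots,L_3$ be pairwise linearly independent linear forms in two variables with integer coefficients. There is a constant $C$ such that, for all sufficiently large $N$, one can find a set $\mathcal{P} \subseteq \{-N,\dots,N\}^2$ of size at least $N\exp(-C(\log N)^{1/3})$ with the following property. If $P_0,\dots,P_3 \in \mathcal{P}$ and $P \in \Q^2$ satisfy $L_j(P) = L_j(P_j)$ for all $j$, then $P_0 = P_1 = P_2 = P_3 = P$.
\end{theorem}

For a configuration that is not translation invariant, this can lead to a statement about a single set of integers. We record one example.

\begin{corollary}\label{single}
There is a constant $C$ such that, for all sufficiently large $N$, there is a set $A \subseteq [N]$ with $|A| \geq N\exp(-C(\log N)^{1/3})$, each element of which occurs in exactly one quadruple $(y,x,x+y,x+2y) \in A^4$.
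\end{corollary}

\section{Notation and a sketch of the construction}\label{sketch-sec}

The closest earlier argument is that of Rankin \cite{rankin}, and we take from it the idea of using Behrend's method twice. If $x_j = x + jd$ is a progression in $\Z^m$, then $|x_j|^2$ is a quadratic polynomial in $j$ with leading coefficient $|d|^2$. Behrend forces $d = 0$ by allowing only one value of $|x|^2$. Rankin allows $|x|^2$ to range over a large set $S$, chosen so that a quadratic polynomial with $k$ consecutive values in $S$ must be constant. Large sets of this kind exist for $k = 5$. For $k = 4$ the only constraint on the values is
\begin{equation}\label{third}
-s_0 + 3s_1 - 3s_2 + s_3 = 0.
\end{equation}
This has the solutions $(s,s',s',s)$, so that $S$ cannot even have two elements.

In the multicoloured problem we may use a different set in each position. We use the four dilates of one set $S$ by the factors $-1, 1, 3, 5$, which turns \eqref{third} into
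\begin{equation}\label{convex-ap}
s_0 + 3s_1 + 5s_3 = 9s_2.
\end{equation}
Now one variable is a weighted average of the others, and Behrend's method supplies a large set $S$ in which all solutions are constant.

When $d = 0$ the sequence $|x_j|^2$ is constant, whereas $-s,s,3s,5s$ is not. However, the latter sequence is an arithmetic progression, so the discrepancy can be absorbed by one extra coordinate. This leads to the progressions
\[ (x,|x|^2 - s),\quad (x,|x|^2 + s),\quad (x,|x|^2 + 3s),\quad (x,|x|^2 + 5s) \]
in $\Z^{m+1}$, where $x$ ranges over a box and $s$ over $S$. If $S$ comes from a sphere in an $n$-dimensional box of side $R$, then on passing to the integers we lose a factor $\exp(O(m + n + \log R))$ in density, while $\log N$ is comparable to $mn\log R$. Balancing the three parameters gives the exponent $1/3$.

In \S\ref{behrend-sec} we recall what is needed from Behrend's construction. The main step is in \S\ref{paraboloid-sec}, where we build the matching in $\Z^{m+1}$. In \S\ref{integers-sec} we transfer it to $[N]$ and prove Theorem \ref{main}. Theorem \ref{forms} and Corollary \ref{single} are deduced in \S\ref{forms-sec}.

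\emph{Notation.} Logarithms without a subscript are natural, and $|x|$ is the Euclidean length of a vector $x$. In order to treat both theorems together, we fix integers $t_0 < t_1 < t_2 < t_3$ and write $t := (t_0,\dots,t_3)$. For Theorem \ref{main} only $t = (0,1,2,3)$ is needed. Implied constants, and the meaning of ``sufficiently large'', may depend on $t$.

\begin{definition}[Progressions and matchings]\label{prog-def}
A \emph{$t$-progression} in $\Z^r$ is a quadruple $z_0,\dots,z_3 \in \Z^r$ with $z_j = x + t_jd$ for some $x,d \in \Q^r$. A family of $t$-progressions $(a_0(i),\dots,a_3(i))$, $i \in I$, is an \emph{induced matching} if $(a_0(i_0),\dots,a_3(i_3))$ is a $t$-progression only when $i_0 = i_1 = i_2 = i_3$.
\end{definition}

By comparing consecutive slopes, we see that $z_0,\dots,z_3$ is a $t$-progression if and only if
\begin{equation}\label{slopes}
(t_{j+1} - t_j)z_{j-1} + (t_j - t_{j-1})z_{j+1} = (t_{j+1} - t_{j-1})z_j \qquad \text{for } j = 1,2.
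\end{equation}

\section{Digits and spheres}\label{behrend-sec}

The two lemmas of this section are standard and go back to Behrend \cite{behrend}; for general weighted averages see Ruzsa \cite{ruzsa}. We include the proofs in order to keep track of the parameters.

For positive integers $b$ and $n$, define a homomorphism $\phi_{b,n} : \Z^n \times \Z \to \Z$ by
\[ \phi_{b,n}(y,u) := \sum_{i=1}^n y_i b^{i-1} + u b^n. \]

\begin{lemma}[No carries]\label{digits}
Let $g$, $n$, $R$ be positive integers and put $\phi := \phi_{gR,n}$. Let $\lambda_1,\dots,\lambda_k$ be positive integers with sum $\lambda \leq g$, and let $z, z_1,\dots,z_k \in \{0,\dots,R-1\}^n \times \Z$. If $\sum_l \lambda_l\phi(z_l) = \lambda\phi(z)$, then $\sum_l \lambda_l z_l = \lambda z$. In particular, $\phi$ is injective on $\{0,\dots,R-1\}^n \times \Z$.
\end{lemma}

\begin{proof}
The vector $v := \sum_l \lambda_l z_l - \lambda z$ satisfies $\phi(v) = 0$, and each of its first $n$ coordinates has absolute value at most $\lambda(R-1) < gR$. Reducing the equation $\phi(v) = 0$ modulo $gR$ shows that $v_1 = 0$. Dividing by $gR$ and repeating, we obtain $v_2 = \dots = v_n = 0$, and then $v_{n+1} = 0$ as well. Injectivity is the case $k = \lambda = 1$.
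\end{proof}

\begin{lemma}[Behrend sets]\label{sphere}
Let $w_0,\dots,w_3$ be positive integers with $w_0 + w_1 + w_3 = w_2$. Let $n$ and $R$ be positive integers, and put $M := (w_2R)^n$. Then there is a set $S \subseteq \{0,\dots,M-1\}$ with $|S| \geq R^{n-2}/n$ such that every solution of
\begin{equation}\label{convex}
w_0s_0 + w_1s_1 + w_3s_3 = w_2s_2
\end{equation}
in $S$ has $s_0 = s_1 = s_2 = s_3$.
\end{lemma}

\begin{proof}
On $\{0,\dots,R-1\}^n$ the function $|y|^2$ takes at most $nR^2$ values, so it is constant on some subset $Y$ of size at least $R^{n-2}/n$. Put
\[ S := \{\phi_{w_2R,n}(y,0) : y \in Y\} \subseteq \{0,\dots,M-1\}. \]
By Lemma \ref{digits} we have $|S| = |Y|$, and any solution of \eqref{convex} in $S$ comes from vectors $y_0,\dots,y_3 \in Y$ with $w_0y_0 + w_1y_1 + w_3y_3 = w_2y_2$. For such vectors,
\[ \sum_{j \neq 2} w_j|y_j - y_2|^2 = \sum_{j \neq 2} w_j|y_j|^2 - w_2|y_2|^2 = 0. \]
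Hence the $y_j$ are all equal, and so are the $s_j$.
\end{proof}

\section{Translates of a paraboloid}\label{paraboloid-sec}

We first find the analogues of \eqref{third} and \eqref{convex-ap} for a general $t$. Put
\[ c_j := \frac{\Delta}{\prod_{i \neq j}(t_j - t_i)}, \]
where $\Delta$ is the least positive integer for which all four $c_j$ are integers. Their signs are $-,+,-,+$ in that order. Taking the coefficient of $\tau^3$ in Lagrange's interpolation formula gives
\begin{equation}\label{lagrange}
\sum_{j=0}^3 c_j q(t_j) = 0 \qquad \text{for every } q \in \Q[\tau] \text{ of degree at most } 2.
\end{equation}

Next, define the linear polynomial
\[ h(\tau) := 2\tau - t_0 - t_1, \]
and write $h_j := h(t_j)$. The root of $h$ lies strictly between $t_0$ and $t_1$, so the signs of the $h_j$ are $-,+,+,+$. The signs of the products $c_jh_j$ are therefore $+,+,-,+$, and by \eqref{lagrange} these products sum to zero. Thus the positive integers
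\begin{equation}\label{weights}
w_j := |c_jh_j|
\end{equation}
satisfy $w_0 + w_1 + w_3 = w_2$, and the equation $\sum_j c_jh_js_j = 0$ is exactly \eqref{convex}. When $t = (0,1,2,3)$ we have
\[ (c_j) = (-1,3,-3,1), \qquad (h_j) = (-1,1,3,5), \qquad (w_j) = (1,3,9,5). \]

\begin{proposition}\label{lift}
Let $S \subseteq \Z$ be a set in which every solution of \eqref{convex}, with the weights \eqref{weights}, is constant. For $x \in \Z^m$ and $s \in S$ define
\[ p_j(x,s) := \big(x,\ |x|^2 + h_js\big) \in \Z^m \times \Z, \qquad j = 0,1,2,3. \]
Then the quadruples $(p_0(x,s),\dots,p_3(x,s))$, indexed by $(x,s) \in \Z^m \times S$, form an induced matching of $t$-progressions.
\end{proposition}

\begin{proof}
Each quadruple is a $t$-progression, because $h$ is linear.

Now let $(x_j,s_j) \in \Z^m \times S$ for $j = 0,1,2,3$, and suppose that the points $p_j(x_j,s_j)$ form a $t$-progression. Then there are $x,d \in \Q^m$ and $u,v \in \Q$ such that
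\[ x_j = x + t_jd \qquad \text{and} \qquad |x_j|^2 + h_js_j = u + t_jv \]
for all $j$. Consider the polynomial
\[ q(\tau) := u + \tau v - |x + \tau d|^2. \]
It has degree at most $2$, and $q(t_j) = h_js_j$. By \eqref{lagrange} we have $\sum_j c_jh_js_j = 0$, which is \eqref{convex}. By the hypothesis on $S$, the $s_j$ have a common value $s$.

The polynomials $q(\tau)$ and $sh(\tau)$ now agree at four points, so they are identical. Comparing the coefficients of $\tau^2$ gives $|d|^2 = 0$. Hence $d = 0$, and the four indices $(x_j,s_j)$ coincide.
\end{proof}

\section{Passing to the integers}\label{integers-sec}

We now restrict $x$ to a box and apply Lemma \ref{digits} a second time. Put
\[ g := \max(t_2 - t_0,\ t_3 - t_1), \qquad w := w_2, \qquad H := 1 + h_3 - h_0. \]
For ordinary progressions, $g = 2$, $w = 9$ and $H = 7$.

\begin{lemma}\label{assemble}
Let $m$, $n$, $B$, $R$ be positive integers, put $M := (wR)^n$, and suppose that $mB^2 \leq M$. Let $N_0 := HM(gB)^m$. Then $[N_0]$ contains an induced matching of $t$-progressions of size at least
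\[ \frac{N_0}{Hn\,g^m w^n R^2}. \]
\end{lemma}

\begin{proof}
Let $S \subseteq \{0,\dots,M-1\}$ be given by Lemma \ref{sphere}, with the weights \eqref{weights}. Write $X := \{0,\dots,B-1\}^m$ and $\phi := \phi_{gB,m}$. For $(x,s) \in X \times S$ set
\[ a_j(x,s) := 1 + \phi\big(x,\ |x|^2 + h_js - h_0M\big). \]

We have $0 \leq |x|^2 < M$. Since $h_0 < 0 < h_3$ and $h_0 \leq h_j \leq h_3$, we also have $h_0M \leq h_js \leq h_3M$. Thus the last argument of $\phi$ lies in $\{0,\dots,HM-1\}$. The coordinates of $x$ contribute an integer between $0$ and $(gB)^m - 1$ to the value of $\phi$, and so $a_j(x,s) \in [N_0]$.

The integer $a_j(x,s)$ differs from $\phi(p_j(x,s))$ by a constant independent of $j$, $x$ and $s$. As $\phi$ is a homomorphism, each quadruple $(a_j(x,s))_{j=0}^3$ is a $t$-progression. Conversely, suppose that the integers $a_j(x_j,s_j)$ form a $t$-progression. Then the integers $\phi(p_j(x_j,s_j))$ satisfy the two equations \eqref{slopes}. In each of these, the coefficients on the left are positive and have sum at most $g$. By Lemma \ref{digits}, the points $p_j(x_j,s_j)$ satisfy \eqref{slopes} too, and Proposition \ref{lift} shows that the $(x_j,s_j)$ are all equal.

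We therefore have an induced matching, and its size is
\[ B^m|S| \geq \frac{B^mR^n}{nR^2} = \frac{N_0}{Hn\,g^m w^n R^2}. \qedhere \]
\end{proof}

It remains to choose the parameters.

\begin{proposition}\label{general}
For all sufficiently large $N$, the interval $[N]$ contains an induced matching of $t$-progressions of size at least
\[ N\exp\big(-\kappa(\log N)^{1/3} - O(\log\log N)\big), \qquad \text{where } \kappa := \tfrac52\log g + \tfrac45\log w + 2. \]
\end{proposition}

\begin{proof}
Write $\ell := (\log N)^{1/3}$ and take
\[ m := \lceil \tfrac52\ell \rceil, \qquad n := \lceil \tfrac45\ell \rceil, \qquad R := \lceil e^{\ell} \rceil, \qquad M := (wR)^n, \]
\[ B := \Big\lfloor \frac1g\Big(\frac{N}{HM}\Big)^{1/m} \Big\rfloor. \]
Since $\log M = O(\ell^2)$, we have $\log B = (\frac25 + o(1))\ell^2$. In particular $B \geq m$ when $N$ is large. In the other direction,
\[ B^2 \leq N^{2/m} \leq \exp(\tfrac45\ell^2) \leq R^n. \]
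As $w \geq 3$, we have $m \leq w^n$ for large $N$. Hence $mB^2 \leq M$, and Lemma \ref{assemble} applies.

By the definition of $B$, the number $N_0 = HM(gB)^m$ satisfies
\[ N_0 \leq N \leq (1 + 1/B)^m N_0 \leq eN_0. \]
The resulting matching therefore lies in $[N]$ and has size at least $N/(eHn\,g^mw^nR^2)$. The logarithm of the denominator is $\kappa\ell + O(\log\ell)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{general} with $t = (0,1,2,3)$. In this case $t$-progressions are ordinary 4-term progressions, and
\[ \kappa = \tfrac52\log 2 + \tfrac45\log 9 + 2 = 5.49\ldots < 6. \qedhere \]
\end{proof}

\section{Other systems of four forms}\label{forms-sec}

\begin{proof}[Proof of Theorem \ref{forms}]
Choose $U \in \Z^2$ such that $\mu_j := L_j(U)$ is non-zero for every $j$, and choose $V \in \Z^2$ linearly independent of $U$. After replacing $V$ by a non-zero multiple, we may assume that the numbers $t_j := L_j(V)/\mu_j$ are integers. Then
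\begin{equation}\label{normal-form}
L_j(xU + dV) = \mu_j(x + t_jd) \qquad \text{for all } x,d \in \Q.
\end{equation}
The $t_j$ are distinct, since no two of the forms are proportional. Relabel the forms so that $t_0 < t_1 < t_2 < t_3$.

For large $T$, Proposition \ref{general} gives an induced matching $(a_0(i),\dots,a_3(i))$, $i \in I$, of $t$-progressions in $[T]$ with $|I| \geq T\exp(-O((\log T)^{1/3}))$. Write $a_j(i) = x_i + t_jd_i$, and put $D := t_1 - t_0$. The numbers $Dd_i = a_1(i) - a_0(i)$ and $Dx_i = Da_0(i) - t_0Dd_i$ are integers of size $O(T)$. Hence the points
\[ P(i) := D(x_iU + d_iV) \]
lie in $\{-KT,\dots,KT\}^2$ for some positive integer $K$ depending only on the forms. By \eqref{normal-form} we have $L_j(P(i)) = D\mu_ja_j(i)$. Since $i \mapsto a_j(i)$ is injective, the points $P(i)$ are distinct.

Suppose that $P \in \Q^2$ satisfies $L_j(P) = L_j(P(i_j))$ for all $j$. Writing $P = D(xU + dV)$ with $x,d \in \Q$, we find that $x + t_jd = a_j(i_j)$ for all $j$. The indices $i_j$ therefore have a common value $i$. As $L_0$ and $L_1$ are linearly independent, it follows that $P = P(i)$. To finish, take $T := \lfloor N/K \rfloor$ and $\mathcal{P} := \{P(i) : i \in I\}$.
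\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
Let $(L_0,L_1,L_2,L_3) := (y,\,x,\,x+y,\,x+2y)$ and $T := \lfloor N/53 \rfloor$, and let $\mathcal{P} \subseteq \{-T,\dots,T\}^2$ be the set given by Theorem \ref{forms}. Put $(b_0,b_1,b_2,b_3) := (1,3,4,5)$, which is the list of values of the forms at $(x,y) = (3,1)$. Define
\[ A_j := \{10Tb_j + L_j(P) : P \in \mathcal{P}\}, \qquad A := A_0 \cup A_1 \cup A_2 \cup A_3. \]
Every element of $A_j$ is within $3T$ of $10Tb_j$, so the $A_j$ are disjoint subsets of $[N]$. The property in Theorem \ref{forms} implies that each $L_j$ is injective on $\mathcal{P}$. Thus $|A| = 4|\mathcal{P}|$, and each element of $A$ occurs in exactly one of the quadruples
\begin{equation}\label{quadruples}
\big(10Tb_j + L_j(P)\big)_{j=0}^3, \qquad P \in \mathcal{P}.
\end{equation}
All of these have the form $(y,x,x+y,x+2y)$. We must show that $A^4$ contains no other quadruple of this form.

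Let $(a_0,\dots,a_3) \in A^4$ satisfy $a_2 = a_1 + a_0$ and $a_3 = a_2 + a_0$. Write $a_j = 10T\beta_j + r_j$ with $\beta_j \in \{1,3,4,5\}$ and $|r_j| \leq 3T$. The terms $r_j$ contribute at most $9T$ in absolute value to either equation, so $\beta_2 = \beta_1 + \beta_0$ and $\beta_3 = \beta_2 + \beta_0$. The first of these forces $\{\beta_0,\beta_1\}$ to be $\{1,3\}$ or $\{1,4\}$, and the second then forces $(\beta_0,\dots,\beta_3) = (1,3,4,5)$.

Hence $a_j \in A_j$, so that $r_j = L_j(P_j)$ for some $P_j \in \mathcal{P}$. We also have $r_2 = r_1 + r_0$ and $r_3 = r_2 + r_0$, which says that $r_j = L_j(P)$ for all $j$, where $P := (r_1,r_0)$. By Theorem \ref{forms} the points $P_j$ are all equal, and so $(a_0,\dots,a_3)$ is one of the quadruples \eqref{quadruples}.
\end{proof}

\end{document}
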